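\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ts}{\widetilde{\sigma}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Self-adjoint commuting operators]{Self-adjoint commuting differential operators and vector bundles over a real algebraic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every rank and genus, the spectral bundles of commuting self-adjoint ordinary differential operators with smooth spectral curve. A Hermitian bundle with a self-dual flag at infinity occurs exactly when it has no nonzero holomorphic Higgs field that is nonnegative along the real locus. It then comes from a maximal commutative algebra with smooth bounded coefficients on the line. In even rank every real curve with a real point occurs, and in odd rank exactly the dividing curves occur.
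\end{abstract}

\maketitle

\section{Introduction}

Commuting ordinary differential operators have been tied to algebraic curves since Burchnall and Chaundy \cite{BC}. The joint eigenvalues of a commutative algebra of such operators form a curve, and the joint eigenfunctions form a vector bundle on it, whose rank $r$ is called the rank of the algebra. In rank one the operators are given by theta functions \cite{Kr1}. In higher rank, Krichever \cite{Kr2} showed that they are determined by the curve, a framed bundle on it, and $r-1$ functions of one variable. Krichever and Novikov \cite{KN} developed this into the theory of higher rank solutions of soliton equations.

This classification is complex and local. For spectral theory one needs to know which data give self-adjoint operators, and which give coefficients without singularities on the real line. In rank one this is the classical problem of reality and regularity: the real locus must divide the curve, and the line bundle must lie on one particular real torus, which misses the theta divisor. We refer to Fay \cite{Fa}, Dubrovin and Natanzon \cite{DN}, and Vinnikov \cite{Vi}. In higher rank there is no such formula for the eigenfunctions, and much less is known. Grinevich and Novikov \cite{GN} found the condition for formal self-adjointness in rank two and genus one. Mironov \cite{Mi} gave a sufficient condition for it in rank two on hyperelliptic curves. To our knowledge no criterion for self-adjointness in Hilbert space, or for regularity on the line, has been available for $r>1$ on a general curve.

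In this paper we determine the curves and bundles that occur. Formal self-adjointness gives the curve a real structure $\sigma$, and gives the spectral bundle $E$ a Hermitian form with values in the canonical bundle. The sections of $E\otimes\sigma^*\overline E$ are then the Higgs fields of $E$. Our main result, Theorem \ref{main}, is that $E$ comes from commuting self-adjoint operators if and only if no nonzero holomorphic section of $E\otimes\sigma^*\overline E$ is positive semidefinite along the real locus. In that case the operators can be chosen with smooth bounded coefficients on $\R$, and so as to form their own centraliser. This last property means that they are not part of an algebra of smaller rank. The same holds for operators with real coefficients (Theorem \ref{real}). The restriction on the curve known in rank one persists in every odd rank and disappears in every even rank (Theorem \ref{curves}).

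We first discuss Hermitian bundles, which appear as parahermitian bundles in the work of Alpay and Vinnikov \cite{AV}. We then set up the local dictionary with operators; this only adds an involution to the constructions of \cite{Kr2} and \cite{Mu}. The necessity of the criterion comes from a sum rule for the spectral measure. For sufficiency, a convexity argument gives a meromorphic endomorphism of $E$ with positive residues. This is a matrix version of the duality by which Ahlfors \cite{Ah} mapped a bordered surface onto the disk. The spectral cover of this endomorphism, in the sense of \cite{Hi} and \cite{BNR}, is a dividing curve, and our operators pass from one such cover to another as one moves along the line.

The criterion concerns the bundle. We do not describe all the choices of the $r-1$ functional parameters that lead to regular coefficients, nor do we treat periodic coefficients or singular curves.

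\section{Real curves, and Hermitian bundles}

Let $X$ be a compact connected Riemann surface with an anti-holomorphic involution $\sigma$ and canonical bundle $K$. We fix a point $p$ of the real locus $X(\R)$, and a coordinate $\zeta$ centred at $p$ with $\zeta\circ\sigma=\overline\zeta$. As usual, $X$ is of
\begin{description}
\item[Type I] if $X\setminus X(\R)$ has two components, the halves of $X$, and
\item[Type II] if $X\setminus X(\R)$ is connected.
\end{description}
For a function or a form $\alpha$, put $\alpha^*=\overline{\sigma^*\alpha}$. For a holomorphic vector bundle $E$, put $E^\sigma=\sigma^*\overline E$. A section $s$ of $E$ gives a section $s^\sigma$ of $E^\sigma$.

\begin{definition}
A \emph{Hermitian bundle} is a bundle $E$ with a nondegenerate holomorphic pairing $E\otimes E^\sigma\to K$, written $s\otimes s'^\sigma\mapsto h(s,s')$, such that $h(s',s)=h(s,s')^*$.

Let $r$ be its rank. A \emph{marking} is a strictly increasing chain of bundles $E_j$, $j\in\Z$, equal to $E$ away from $p$, such that $E_0=E$, $E_{j+r}=E_j(p)$, and $h$ pairs $E_j$ nondegenerately with $E_{-j}$.
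\end{definition}

A marking amounts to a complete flag in the fibre at $p$ that is its own orthogonal for the form $h/d\zeta$. It exists exactly when this form has signature $0$ or $\pm1$. The lines $\gr_j=E_j/E_{j-1}$ and $\gr_{1-j}$ are paired nondegenerately by $\Res_p h$.

A Hermitian bundle has Euler characteristic zero. We call it \emph{acyclic} if $H^0(X,E)=0$. The adjoint of a meromorphic endomorphism $\Phi$ is defined by $h(\Phi s,s')=h(s,\Phi^\dagger s')$, and $\Phi$ is \emph{Hermitian} if $\Phi^\dagger=\Phi$.

At a real point $P$, the fibre of $E\otimes E^\sigma$ is the space of sesquilinear forms on $E_P^*$.

\begin{definition}
A meromorphic section of $E\otimes E^\sigma$ is \emph{Hermitian} (respectively, \emph{nonnegative}) if it is a Hermitian (respectively, positive semidefinite) form at each real point where it is finite. The bundle $E$ is \emph{regular} if the only nonnegative element of $H^0(X,E\otimes E^\sigma)$ is zero.
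\end{definition}

A direct sum is regular if and only if its summands are, since a semidefinite matrix with zero diagonal blocks vanishes. Regularity is the higher rank form of the condition that a real torus miss the theta divisor. To state this, call a bundle $V$ \emph{unitary} if it has a nondegenerate pairing $V\otimes V^\sigma\to\cO_X$ that is positive definite on $X(\R)$.

\begin{prop}\label{theta}
The bundle $E$ is regular if and only if $H^0(X,E\otimes V)=0$ for every unitary bundle $V$ of rank at most $r$. In particular, a regular Hermitian bundle is acyclic.
\end{prop}

\begin{proof}
If $s$ is a nonzero section of $E\otimes V$, contracting $s\otimes s^\sigma$ with the pairing of $V$ gives a nonzero nonnegative section of $E\otimes E^\sigma$.

Conversely, such a section is a pairing $v$ on $E^*$ with values in $\cO_X$. Let $V_0$ be the quotient of $E^*$ by the kernel of $v$. Among the bundles of the same rank that contain $V_0$ and on which $v$ is holomorphic, choose a maximal one, $V$. Suppose that a local section $s$ has a nonzero value in the radical of $v$ at a point $P$, and let $w$ be a coordinate there. If $P$ is not real, we can adjoin $s/w$ to $V$. If $P$ is real, then $v(s,s)$ vanishes to second order, being nonnegative, and again we can adjoin $s/w$. So $V$ is unitary, and $E^*\to V$ is a nonzero section of $E\otimes V$.
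\end{proof}

A Hermitian line bundle $(F,h_F)$ on a curve $Y$ of Type I is \emph{definite} if the forms $h_F(s,s)$ are nonnegative along the oriented boundary of one of the halves, which we then denote by $Y_+$. If $\pi:Y\to X$ is a finite map of real curves, the trace of $h_F$ makes $\pi_*F$ a Hermitian bundle, by duality for finite maps.

\begin{prop}\label{image}
If $F$ is definite, then $E=\pi_*F$ is regular.
\end{prop}

\begin{proof}
Let $\Psi\in H^0(X,E\otimes E^\sigma)$ be nonnegative, and let $\eta:\pi^*E\to F$ be the evaluation. Then $(\eta\otimes\eta^\sigma)\pi^*\Psi$ is a holomorphic form on $Y$ that is nonnegative on $\partial Y_+$. It vanishes, by Stokes' theorem. By the Cauchy--Schwarz inequality, $(1\otimes\eta^\sigma)\pi^*\Psi$ vanishes on $Y(\R)$, and hence on $Y$. The evaluations at the points of an unramified fibre span the dual of the fibre of $E$, so $\Psi=0$.
\end{proof}

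\section{Commuting operators and their spectral bundles}

\subsection{Symmetric and self-adjoint algebras}

Let $A$ be the algebra of meromorphic functions on $X$ with no pole outside $p$, and put $X_0=X(\R)\setminus\{p\}$. Let $I$ be an open interval containing $0$. We write $D=-i\,d/dx$, and $T^\dagger$ for the formal adjoint of $T$. All operators have smooth complex coefficients.

\begin{definition}
A \emph{symmetric algebra of rank $r$} on $I$ is a homomorphism $a\mapsto L_a$ from $A$ to the differential operators on $I$ with the following properties: $L_{a^*}=L_a^\dagger$, and if $a$ has a pole of order $n$, then $L_a$ has order $rn$ and constant leading coefficient. It is
\begin{itemize}
\item \emph{self-adjoint} if there is a projection-valued measure $\mathsf P$ on $X_0$, acting in $L^2(I)$, such that each $\widehat a=\int a\,d\mathsf P$ extends $L_a|_{C_c^\infty(I)}$;
\item \emph{bounded} if $I=\R$ and each coefficient of each $L_a$ is bounded, as is each of its derivatives;
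\item \emph{maximal} if every differential operator commuting with all the $L_a$ is one of them.
\end{itemize}
\end{definition}

A bounded algebra is self-adjoint. Indeed, if $a=a^*$ is not constant, $L_a$ is self-adjoint on the Sobolev space of its order. Its resolvents preserve the intersection of all Sobolev spaces, where the operators commute, so the resolvents commute. A finite set of real generators of $A$ thus has a joint spectral measure. This measure is supported where the relations among the generators hold, that is, on $X_0$.

\subsection{From operators to bundles}

Let $\cE$ be the ring of formal pseudodifferential operators $T=\sum_{j\le n}t_jD^j$ on $I$, and let $\res T=t_{-1}$. The right $\cE$-module $\mathcal V=\cE/x\cE=\C((D^{-1}))$ carries the Hermitian form
$$
\langle T,S\rangle=\res(TS^\dagger)\big|_{x=0},\qquad \langle D^j,D^l\rangle=\delta_{j+l,-1}.
$$
Let $M=\C[D]$, and let $\mathcal V_j$ consist of the elements of order less than $j$. Then $M^\perp=M$ and $\mathcal V_j^\perp=\mathcal V_{-j}$.

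A symmetric algebra extends by continuity to a homomorphism $\C((\zeta))\to\cE$. This makes $\mathcal V$ a vector space of dimension $r$ over $\C((\zeta))$, in which the $\mathcal V_j$ are lattices. Counting orders, we see that $M$ is a finitely generated torsion free $A$-module of rank $r$ that spans $\mathcal V$. Gluing $M$ to $\mathcal V_j$ gives bundles $E_j$ on $X$ with
\begin{equation}\label{sections}
H^0(X,E_j)=M\cap\mathcal V_j.
\end{equation}

Define a Laurent differential $h(v,v')$ by
$$
\Res_p\big(f\,h(v,v')\big)=\langle vf,v'\rangle\qquad\text{for all } f\in\C((\zeta)).
$$
If $v,v'\in M$, the residue vanishes for all $f\in A$. By Serre duality, $h(v,v')$ is then a form on $X$ with no pole outside $p$. So $h$ defines an injection of $E=E_0$ into $K\otimes(E^\sigma)^*$. As $\mathcal V=M\oplus\mathcal V_0$, both bundles have Euler characteristic zero, and the injection is an isomorphism. We have obtained an acyclic marked Hermitian bundle, the \emph{spectral bundle} of the algebra.

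\subsection{From bundles to operators}\label{construction}

Let $E$ be a marked Hermitian bundle. A \emph{generator} is a Hermitian meromorphic endomorphism $U$ of $E$ near $p$ such that, at $p$,
$$
UE_j=E_{j+1}\ \text{ for all } j,\qquad \Res_ph(Ue,e)>0\ \text{ for } e\in E_0\setminus E_{-1}.
$$
Its \emph{symbol} $\kappa$ is the collection of induced maps $\kappa_j:\gr_j\to\gr_{j+1}$, indexed by $j\in\Z/r$. Adding a Hermitian section of $\End E(-p)$ gives a generator with the same symbol.

Generators exist. Taking adjoints is an antilinear involution that exchanges the $j$-th and $(-j)$-th components of a symbol. So there is a Hermitian $\kappa$ with all $\kappa_j\ne0$, and we are free to change the sign of $\kappa_0$. Lift $\kappa$ using a frame adapted to the flag, and take the Hermitian part.

Let $U(x)$, $x\in I$, be a smooth family of generators with a fixed symbol $\kappa$, holomorphic on a fixed punctured disk around $p$. On this punctured disk solve
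\begin{equation}\label{G}
DG=GU,\qquad G(0)=1.
\end{equation}
Then $GG^\dagger=1$. Let $E^x_j$ be the bundle whose sections are the sections $s$ of $E$ away from $p$ for which $G(x)^{-1}s$ extends to a section of $E_j$. Thus $E^x=E^x_0$ is a marked Hermitian bundle.

Suppose that all the $E^x$ are acyclic. Fix $e\in\gr_0$ with $\Res_ph(\kappa e,e)=1$. There is a unique $\psi(x)\in H^0(X,E^x_1)$ such that $\varphi=G^{-1}\psi$ has leading term $\kappa e$. It is smooth in $x$, as it solves an invertible linear gluing problem with smooth data.

\begin{prop}\label{build}
There is a unique symmetric algebra of rank $r$ on $I$ with $L_a\psi=a\psi$. Its spectral bundle is $E$.
\end{prop}

\begin{proof}
Put $\nabla=D+U$, so that $D^j\psi=G\nabla^j\varphi$. The leading term of $\nabla^j\varphi$ is $\kappa^{j+1}e$. Hence $\psi,\dots,D^{j-1}\psi$ is a basis of $H^0(X,E^x_j)$. Expanding $a\psi$ in such a basis defines $L_a$, with the required order and a constant leading coefficient. By uniqueness, $a\mapsto L_a$ is a homomorphism.

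On smooth families of Laurent series, $\nabla$ is invertible and $\nabla^{-1}$ lowers the filtration. So $\cE$ acts on these families, with $D$ acting as $\nabla$. Write $B=\Res_ph$. We claim that
\begin{equation}\label{bilinear}
B(T\varphi,S\varphi)=\res(TS^\dagger)
\end{equation}
for $T\in\cE$ and every differential operator $S$. The function $B(\nabla^j\varphi,\varphi)$ vanishes for $j\ge0$ by the residue theorem. It equals $1$ for $j=-1$, and vanishes for $j\le-2$ because $E_{-1}$ is dual to $E_1$. This is the case $S=1$. As $U$ is Hermitian,
$$
B(s,\nabla s')=B(\nabla s,s')-D\big(B(s,s')\big),
$$
while $\res(TD)=\res(DT)-D(\res T)$. The claim follows by induction on the order of $S$.

Now $B(aT\varphi,\varphi)=B(T\varphi,a^*\varphi)$ gives $\res(TL_a)=\res(TL_{a^*}^\dagger)$ for all $T$, so the algebra is symmetric. The map $T\mapsto(T\varphi)(0)$ identifies its spectral bundle with $E$. It respects the markings, and by \eqref{bilinear} it respects the forms.
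\end{proof}

Acyclicity is an open condition, so we have:

\begin{thm}
A marked Hermitian bundle is the spectral bundle of a symmetric algebra on some interval if and only if it is acyclic.
\end{thm}

\section{The spectral measure of a self-adjoint algebra}

\begin{prop}\label{necessary}
The spectral bundle of a self-adjoint algebra is regular.
\end{prop}

\begin{proof}
We use one estimate. Suppose that $L_b$ has order $N>0$. For large $k$, for $0\le j<N$, and for $v$ in the Sobolev space $H^N(0,1/k)$,
\begin{equation}\label{estimate}
|v^{(j)}(0)|\le Ck^{j+1/2}\big(\|v\|+k^{-N}\|L_bv\|\big),
\end{equation}
with $L^2$ norms on $(0,1/k)$. To see this, rescale to $(0,1)$, where $k^{-N}L_b$ becomes a nonzero constant times $D^N$, plus lower order terms of size $O(1/k)$.

For $m\in M$ represented by an operator $T$, put $\ell_m(v)=(Tv)(0)$. On its domain, $\widehat a$ acts as $L_a$ in the sense of distributions. So by \eqref{estimate}, $\ell_m$ is bounded in the graph norm of $\widehat a$ whenever $L_a$ has larger order than $m$. Let $\mathcal S$ be the intersection of the domains of all the $\widehat a$. On it, $\ell_{ma}=\ell_m\circ\widehat a$.

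\smallskip
\emph{1. The measure of a tensor.} For a relatively compact Borel set $S\subset X_0$, define $\delta_m(S)\in L^2(I)$ by $\ell_m(\mathsf P(S)v)=(v,\delta_m(S))$. Then
$$
\mu_{m,m'}(S)=(\delta_{m'}(S),\delta_m(S))
$$
is a complex Radon measure, and $\mu_{ma,m'}=a\mu_{m,m'}=\mu_{m,m'a^*}$. We therefore have an $A$-linear map $\Xi\mapsto\mu_\Xi$ on $M\otimes_AM^\sigma$, the module of meromorphic sections of $E\otimes E^\sigma$ with no pole outside $p$.

If $\Xi$ is nonnegative, so is $\mu_\Xi$. Indeed, in a local frame $m_1,\dots,m_r\in M$ we have $\mu_\Xi=\sum\Xi_{jl}\,\mu_{m_j,m_l}$, and both matrices are positive semidefinite.

\smallskip
\emph{2. The sum rule.} Let $\Psi\in H^0(X,E\otimes E^\sigma)$ be nonnegative. We show that $\mu_\Psi=0$. Choose $n$ so large that
\begin{itemize}
\item there is $f=f^*$ in $A$ with a pole of order $n$;
\item $\Psi$ is a sum of tensors $m\otimes m'^\sigma$ with $m,m'$ of order less than $rn$;
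\item $H^0(E(2np))\otimes H^0(E^\sigma(2np))\to H^0(E\otimes E^\sigma(4np))$ is onto.
\end{itemize}
The last condition holds for large $n$ by Serre vanishing on $X\times X$. Put $b=f^2$, $N=2rn$ and $R=(\widehat b+k^N)^{-1}$.

For $m'\in M$, define a distribution $u_{m'}$ on $I$ by $(u_{m'},v)=\overline{\ell_{m'}(Rv)}$. Then $L_au_{m'}=u_{m'a^*}$, and $(L_b+k^N)u_{m'}$ is supported at $0$. So the restriction of $u_{m'}$ to $x>0$ is smooth up to $0$. For $m$ represented by $T$, put
$$
\Gamma_k(m\otimes m'^\sigma)=(Tu_{m'})(0+).
$$
This is a well defined linear form on $M\otimes_AM^\sigma$, and $\Gamma_k(b\,\Xi)=-k^N\Gamma_k(\Xi)$.

Suppose that $m,m'$ have order less than $N$. Since $\|R\|\le k^{-N}$ and $\|\widehat bR\|\le1$, the estimate \eqref{estimate} gives $\|u_{m'}\|=O(k^{-1/2})$. Applied to $u_{m'}$, it then gives $\Gamma_k(m\otimes m'^\sigma)=O(k^{N-1})$. Now $\Psi$ is holomorphic at $p$. By \eqref{sections} and the choice of $n$, the section $b^2\Psi$ is a sum of tensors of this kind. Hence
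\begin{equation}\label{decay}
\Gamma_k(\Psi)=k^{-2N}\Gamma_k(b^2\Psi)=O(k^{-N-1}).
\end{equation}

Suppose next that $m,m'$ have order less than $rn$. Then $\ell_m(v)=((\widehat f+i)v,w_m)$ for some $w_m\in L^2(I)$, and likewise for $m'$. It follows that $\delta_m(S)=(\widehat f-i)\mathsf P(S)w_m$, and that $u_{m'}=(\widehat f-i)Rw_{m'}$ lies in the domain of $\widehat f$. So
$$
\Gamma_k(m\otimes m'^\sigma)=\ell_m(u_{m'})=\int\frac{d\mu_{m,m'}}{b+k^N}.
$$
With \eqref{decay}, this shows that $\int k^N(b+k^N)^{-1}d\mu_\Psi$ tends to $0$. By monotone convergence, $\mu_\Psi=0$.

\smallskip
\emph{3. Conclusion.} Let $\eta$ be a meromorphic section of $E^*$ with no pole outside $p$. Put $m=(1\otimes\eta^\sigma)\Psi\in M$ and $a=\eta(m)\in A$. By the Cauchy--Schwarz inequality, $a\Psi-m\otimes m^\sigma$ is nonnegative, so $\mu_{m,m}=0$. Thus $\ell_m$ vanishes on the ranges of the $\mathsf P(S)$. Their union is dense in $\mathcal S$ for every graph norm, and $\mathcal S$ contains $C_c^\infty(I)$. Hence $m=0$. As $\eta$ is arbitrary, $\Psi=0$.
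\end{proof}

\section{Positive fields and their spectral covers}

\subsection{Positive fields}

Throughout this section, $E$ is a marked Hermitian bundle.

\begin{definition}
A \emph{positive field} on $E$ is a Hermitian meromorphic endomorphism $\Phi$ that is a generator at $p$, and whose other poles $P$ are simple and real, with
$$
Q_P(s,s')=\Res_Ph(\Phi s,s')
$$
a positive definite form on $E_P$.
\end{definition}

\begin{lem}\label{acyclic}
If $E$ has a positive field, it is acyclic.
\end{lem}

\begin{proof}
Let $s\in H^0(X,E)$. The residues of $h(\Phi s,s)$ are nonnegative and add up to zero. So $s$ vanishes at the poles other than $p$, and lies in $E_{-1}$ at $p$. Hence $\Phi s\in H^0(X,E)$. Repeating the argument, $s$ lies in $E_{-j}$ for all $j$, and $s=0$.
\end{proof}

\begin{prop}\label{field}
Let $E$ be regular, and let $U$ be a generator. There is a finite set $Z_0\subset X_0$ with the following property. For every finite $Z$ with $Z_0\subset Z\subset X_0$, there is a positive field $\Phi$ with poles $Z\cup\{p\}$ such that $\Phi-U$ vanishes at $p$.
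\end{prop}

\begin{proof}
Let $\mathcal H$ be the real vector space of Hermitian sections of $E\otimes E^\sigma(p)$. A nonnegative element of $\mathcal H$ has no pole, since $\zeta^{-1}$ changes sign at $p$. It is therefore zero. By compactness of the unit sphere of $\mathcal H$, there is a finite set $Z_0$ such that no nonzero element of $\mathcal H$ is positive semidefinite at every point of $Z_0$.

Consider the linear forms $\Psi\mapsto\sum_{P\in Z}Q_P(\Psi(P))$ on $\mathcal H$, where each $Q_P$ is a positive definite form on $E_P$. They make up a convex cone whose dual cone is zero. This cone is dense, and being convex it is all of $\mathcal H^*$.

The formula $\{\Phi,s\otimes s'^\sigma\}=h(\Phi s,s')$ defines a perfect pairing of $\End E$ with $E\otimes E^\sigma$, with values in $K$. The form $\Psi\mapsto\Res_p\{U,\Psi\}$ is real on $\mathcal H$. So we can choose positive definite $Q_P$ with
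$$
\Res_p\{U,\Psi\}+\sum_{P\in Z}Q_P(\Psi(P))=0
$$
on $\mathcal H$, and hence on its complexification $H^0(X,E\otimes E^\sigma(p))$. By Serre duality, this is the condition for a meromorphic section of $\End E(-p)$ to exist with the principal parts given by $U$ and the $Q_P$. The Hermitian part of such a section is the required field.
\end{proof}

We take $Z$ so large that $H^1(X,\End E(Z-p))=0$ and that
$$
W=H^0(X,\End E(Z-p))
$$
generates first order jets at every point. Adding a small Hermitian element of $W$ to a positive field gives a positive field. Call a positive field \emph{generic} if its residues at $Z$ have distinct eigenvalues and the curve $\det(t-\Phi)=0$ is nonsingular over $X\setminus(Z\cup\{p\})$.

\begin{lem}\label{generic}
The field in Proposition \ref{field} can be chosen generic.
\end{lem}

\begin{proof}
Let $(C,C')$ be the first order jet of $\Phi$ at a point that is not a pole. The curve is singular over this point only if $C$ has a multiple eigenvalue $t$, and the derivative of $\det(t-C)$ in the direction $C'$ vanishes. The first condition has codimension one. The second is nontrivial if $C$ is cyclic, and the noncyclic matrices have codimension three. So the bad jets have codimension at least two, and the bad elements of $\Phi+W$ lie in a proper algebraic subset. The same holds for the elements having a residue with a multiple eigenvalue. Finally, the small Hermitian elements are Zariski dense in $W$.
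\end{proof}

\subsection{Spectral covers}

\begin{prop}\label{cover}
Let $\Phi$ be a generic positive field. There are a curve $Y$ of Type I, a real map $\pi:Y\to X$ of degree $r$ with a single point $q$ over $p$, and a definite line bundle $F$ on $Y$, such that $E=\pi_*F$ as a Hermitian bundle and $E_j=\pi_*F(jq)$. The field $\Phi$ is multiplication by a real function $t$ with a simple pole at $q$.
\end{prop}

\begin{proof}
Consider the sheaf of algebras generated over $\cO_X$ by $\Phi$ away from the poles, by $w\Phi$ near a point of $Z$ with coordinate $w$, and by $\Phi^{-1}$ near $p$. The characteristic polynomial of $\Phi^{-1}$ is an Eisenstein polynomial at $p$. So this sheaf is $\pi_*\cO_Y$ for a smooth curve $Y$ that is totally ramified over $p$, and hence connected. As a module over it, $E$ is a line bundle $F$. Near $p$ we have $E_j=\Phi^jE$, so $E_j=\pi_*F(jq)$. Since $\Phi$ is Hermitian, $\sigma$ lifts to $Y$ with $t^*=t$. By duality for finite maps, $h$ is the trace of a Hermitian structure $h_F$ on $F$.

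The residue of $\Phi$ at $P\in Z$ is invertible and self-adjoint for $Q_P$. So the poles of $t$ are simple and real. At each of them, $t\,h_F(s,s)$ has a positive residue for every nonvanishing local section $s$.

Suppose that $t(y)$ is real for a point $y\notin Y(\R)$, and let $s\ne0$ be a section of $F(y)$. The form $(t-t(y))h_F(s,s)$ is holomorphic at $y$ and at $\sigma y$. By the residue theorem, $s$ vanishes at all the poles of $t$. Then $(t-t(y))s$ is a nonzero section of $F$, contrary to Lemma \ref{acyclic}.

Thus $Y(\R)=t^{-1}(\R\cup\{\infty\})$. In particular $Y$ is of Type I, and $t$ is unramified along $Y(\R)$. Each component of $Y(\R)$ therefore contains a pole of $t$, where $h_F(s,s)/d(1/t)>0$. So $F$ is definite, with $Y_+=\{\operatorname{Im}(1/t)>0\}$.
\end{proof}

We now use the rank one theory \cite{Kr1}. Let $N_x\in\Pic^0(Y)$ be the line bundle glued by $e^{ixt}$ at $q$. The operators defined by the Baker--Akhiezer function of $(Y,q,t,F)$ have the following property: each coefficient, and each of its derivatives, is the value at $F\otimes N_x$ of a holomorphic function on the complement of the theta divisor in $\Pic^{g(Y)-1}(Y)$.

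\begin{prop}\label{bounded}
Let $\Phi$ be a generic positive field. The constant family $U(x)=\Phi$ gives a bounded symmetric algebra. Moreover, for each meromorphic function $b$ on $Y$ with no pole outside $q$, there is a differential operator $L_b$ with $L_b\psi=b\psi$, and these operators commute.
\end{prop}

\begin{proof}
Here $G=e^{ix\Phi}$, so $E^x=\pi_*(F\otimes N_x)$. Let $\mathbb T$ be the compact group of line bundles $N\otimes(N^\sigma)^{-1}$ with $N\in\Pic^0(Y)$. As $N_x^\sigma=N_{-x}$, taking $N=N_{x/2}$ shows that $N_x\in\mathbb T$. Each element of $\mathbb T$ is unitary: if $\nu$ generates $N$ near a real point, then $\nu/\nu^\sigma$ pairs with itself to $1$. So the elements of $F\otimes\mathbb T$ are definite, and hence acyclic, by Propositions \ref{image} and \ref{theta}.

The construction of Section \ref{construction} therefore applies on all of $\R$, both to $(E,\Phi)$ and to $(F,t)$. It gives the same $\psi$ in both cases, namely the Baker--Akhiezer function. The coefficients and their derivatives are bounded, because $F\otimes\mathbb T$ is compact and misses the theta divisor.
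\end{proof}

\section{Self-adjoint algebras and regular bundles}

\subsection{The criterion}

For $r>1$, the algebra of Proposition \ref{bounded} lies in an algebra of rank one. To obtain a maximal algebra we use two different covers, one at each end of the line.

\begin{thm}\label{main}
For a marked Hermitian bundle $E$ of rank $r$, the following are equivalent:
\begin{enumerate}
\item $E$ is regular;
\item $E$ is the direct image of a definite line bundle on a cover of Type I that is totally ramified over $p$;
\item $E$ is the spectral bundle of a maximal bounded symmetric algebra on $\R$;
\item $E$ is the spectral bundle of a self-adjoint algebra on some interval.
\end{enumerate}
\end{thm}

\begin{proof}
We have seen that (1) and (2) are equivalent, that (3) implies (4), and that (4) implies (1). Assume (1), and fix a generic positive field $\Phi_0$, with $Z$ and $W$ as above.

\smallskip
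\emph{1. Nearby fields.} Take a small disk $\Delta=\{|\zeta|<2\rho\}$ whose closure misses $Z$. Let $X'$ be the complement of $\{|\zeta|\le\rho\}$, and put $\Omega=X'\cap\Delta$. We write $H^\infty$ for Banach spaces of bounded holomorphic sections. Choose a continuous projection $\Pi$ of $H^\infty(X',\End E(Z))$ onto $W$ that commutes with adjoints. For $G\in H^\infty(\Omega,\End E)$ near $1$ and $\theta\in W$, consider the equations
\begin{equation}\label{gluing}
\Phi_0+\alpha=G(\Phi_0+\beta)G^{-1}\ \text{ on }\Omega,\qquad\Pi\alpha=\theta,
\end{equation}
for $\alpha\in H^\infty(X',\End E(Z))$ and $\beta\in H^\infty(\Delta,\End E(-p))$.

The map $(\alpha,\beta)\mapsto\alpha-\beta$ has kernel $W$ and cokernel $H^1(X,\End E(Z-p))=0$. So the linear system \eqref{gluing} is invertible at $G=1$, and hence nearby. Put $U(G,\theta)=\Phi_0+\beta$. This depends analytically on $(G,\theta)$, and by uniqueness
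\begin{equation}\label{symmetry}
U\big((G^\dagger)^{-1},\theta^\dagger\big)=U(G,\theta)^\dagger.
\end{equation}

Suppose that $GG^\dagger=1$ and that $\theta$ is small and Hermitian. Then $\Phi_0+\alpha$ and $\Phi_0+\beta$ define a Hermitian endomorphism of the bundle reglued by $G$, with the same symbol as $\Phi_0$. It is a generic positive field, because definiteness of the residues, simplicity of their eigenvalues, and smoothness of the compact spectral curve are open conditions.

\smallskip
\emph{2. The algebra.} Fix $P\in X'\setminus Z$ at which $\Phi_0$ has distinct eigenvalues. Since $W$ maps onto $\End E_P$, there is an arbitrarily small Hermitian $\theta_1\in W$ such that $\theta_1(P)$ has no zero entry off the diagonal in an eigenbasis of $\Phi_0(P)$. Let $\theta(x)$ be a smooth path in the segment from $0$ to $\theta_1$, equal to $0$ for $x\le\varepsilon/3$ and to $\theta_1$ for $x\ge2\varepsilon/3$. For small $\varepsilon$, the differential equation
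$$
DG=G\,U(G,\theta(x)),\qquad G(0)=1,
$$
has a solution on $[0,\varepsilon]$ with $G-1=O(\varepsilon)$. By \eqref{symmetry}, $(G^\dagger)^{-1}$ is a solution too, so $GG^\dagger=1$.

A solution of \eqref{gluing} remains one when $G$ is multiplied on the right by $e^{ix(\Phi_0+\beta)}$. By uniqueness, $U(x)=U(G(x),\theta(x))$ is therefore constant on the intervals where $\theta$ is constant. Extending it by constants, we obtain a smooth family of generators on $\R$ with a fixed symbol. The solution of \eqref{G} for this family extends our $G$.

Each $E^x$ has a positive field, so it is acyclic, and Proposition \ref{build} gives a symmetric algebra on $\R$ with spectral bundle $E$. For $x\le0$ it is the algebra of $(E,\Phi_0)$. For $x\ge\varepsilon$ it is a translate of the algebra of $(E^\varepsilon,\Phi_1)$, where $\Phi_1$ is a generic positive field equal to $\Phi_0+\theta_1+O(\varepsilon)$ on $X'$. By Proposition \ref{bounded}, the algebra is bounded. For small $\varepsilon$, only scalars commute with both $\Phi_0$ and $\Phi_1$ at the points near $P$.

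\smallskip
\emph{3. Maximality.} Let $T$ commute with all the $L_a$. Right multiplication by $T$ is an $A$-linear map of $M$. It is thus a meromorphic endomorphism $\tau$ of $E$ with no pole outside $p$. The joint eigenfunctions $T\psi$ and $\tau\psi$ have the same jet at $x=0$, so they are equal.

By a theorem of Schur \cite{Sc}, the centraliser of an operator of positive order with constant leading coefficient is commutative. So for $x<0$, the operator $T$ commutes with the operators $L_b$ of the cover defined by $\Phi_0$, and $b\tau\psi=\tau b\psi$. The values of $\psi$ for $x<0$ span the fibres of $E$, and the functions $b$ generate the function field of the cover. Hence $\tau$ commutes with $\Phi_0$. In the same way, using $x>\varepsilon$, it commutes with $\Phi_1$.

Thus $\tau$ is scalar near $P$, and so is an element $a$ of $A$. Then $(T-L_a)\psi=0$. As the derivatives of $\psi$ are linearly independent at each $x$, we have $T=L_a$.
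\end{proof}

For $r=1$, condition (2) says that $X$ is of Type I and that $E$ is definite, and we recover the classical condition. For $r>1$, regularity cannot be read off from the signatures of $h$ along $X(\R)$. For example, if $(F,h_F)$ is an acyclic Hermitian line bundle that is not definite, then $(F,h_F)\oplus(F,-h_F)$ has signature zero everywhere. It is the spectral bundle of symmetric algebras, but none of them is self-adjoint, on any interval.

\subsection{Real coefficients}

We say that a symmetric algebra has \emph{real coefficients} if $L_a$ preserves real functions whenever $a=a^*$. Complex conjugation of operators, which takes $D$ to $-D$, then acts on $\mathcal V$. It defines an antilinear involution $\ts$ of $E$ lifting $\sigma$, with
\begin{equation}\label{compatible}
\ts E_j=E_j,\qquad h(\ts s,\ts s')=-h(s,s')^*.
\end{equation}
For any real structure satisfying \eqref{compatible}, the form $h(s,\ts s')$ is symplectic. In particular $r$ is even. Let $\mathfrak{sp}(E)\subset\End E$ be the corresponding bundle of Lie algebras.

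\begin{thm}\label{real}
A regular marked Hermitian bundle with a real structure satisfying \eqref{compatible} is the spectral bundle of a maximal bounded symmetric algebra with real coefficients.
\end{thm}

\begin{proof}
Put $\Phi^\flat=-\ts\Phi\ts$. By \eqref{compatible}, this antilinear involution commutes with adjoints and preserves positive fields. The elements of $W$ fixed by both involutions are a real form of $H^0(X,\mathfrak{sp}(E)(Z-p))$. We check that all our choices can be made invariant under $\flat$.

For the symbol, if $j\ne-j$ in $\Z/r$, choose a nonzero invariant $\kappa_j$ and let $\kappa_{-j}$ be its adjoint. If $j=0$ or $r/2$, a Hermitian $\kappa_j$ is determined by the real number $\Res_p\zeta^{2j/r}h(\kappa_je,e)$, where $e=\ts e$ spans $\gr_j$. This number is unchanged by $\flat$. Averaging now gives an invariant generator and an invariant positive field.

Lemma \ref{generic} holds with $\mathfrak{sp}(E)$ in place of $\End E$. Indeed, in the symplectic Lie algebra a general element has distinct eigenvalues. By Kostant \cite{Ko}, the nonregular elements, which are the noncyclic ones, have codimension three, and at a regular element the map to even monic characteristic polynomials is a submersion. We can also choose $\theta_1$ invariant: in an eigenbasis of $\Phi_0(P)$, no entry off the diagonal vanishes identically on $\mathfrak{sp}(E_P)$.

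Finally, take $\Pi$ to commute with $\flat$, and take $e=\ts e$ in Section \ref{construction}. By uniqueness, $G$ commutes with $\ts$ and $\ts\psi=\psi$. Applying $\ts$ to $L_a\psi=a\psi$ shows that the conjugate of $L_a$ is $L_{a^*}$.
\end{proof}

\subsection{The curves that occur}

\begin{thm}\label{curves}
The pointed real curve $(X,\sigma,p)$ has a self-adjoint algebra of rank $r$ if and only if $r$ is even or $X$ is of Type I. In that case it has one that is maximal and bounded, and that has real coefficients if $r$ is even.
\end{thm}

\begin{proof}
\emph{Odd rank, Type II.} Suppose that there is such an algebra, and let $\pi:Y\to X$ be the cover given by Theorem \ref{main}. The number of points of $Y_+$ over $P$ is constant on the connected set $X\setminus X(\R)$. Its values at $P$ and $\sigma P$ add up to $r$, so $r$ is even, a contradiction.

\smallskip
\emph{Odd rank, Type I.} By the Stone--Weierstrass theorem, there is a real meromorphic form $\alpha$ that is finite and strictly positive along $\partial X_+$. Let $\mathfrak d$ be the part of its divisor lying in $X_+$. Then $F=\cO(\mathfrak d)$, with $h_F(f,f')=ff'^*\alpha$, is definite. The sum of $(r+1)/2$ copies of $(F,h_F)$ and $(r-1)/2$ copies of $(F,-h_F)$ is regular and has a marking. Theorem \ref{main} applies.

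\smallskip
\emph{Even rank.} Cut two copies of $X$ along $X(\R)$ and glue them crosswise. This gives an unramified double cover $\pi:Y\to X$ with deck transformation $\iota$. Let $\sigma_Y$ be the lift of $\sigma$ that exchanges the two sheets. It fixes the seams, so each component of $Y$ is of Type I, and we take the first sheet as $Y_+$.

Choose $\alpha$ on $Y$ as above, and replace it by $\alpha-\iota^*\alpha$. This is still positive, because $\iota$ reverses the orientation of $\partial Y_+$. Define $\mathfrak d$ and $F$ as before. Then $\pi_*F$ is a Hermitian bundle of rank two, and it is regular by Proposition \ref{image}. The involution $\sigma_Y\iota$ preserves $Y_+$ and $\mathfrak d$. So
$$
f\longmapsto\overline{f\circ\sigma_Y\iota}
$$
is a real structure on $\pi_*F$, and it reverses the sign of the Hermitian form because $\iota^*\alpha=-\alpha$. Take the sum of $r/2$ copies of this bundle. The real part of its fibre at $p$ is a symplectic vector space, and a complete self-dual flag in it gives a marking satisfying \eqref{compatible}. Theorem \ref{real} applies.
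\end{proof}

\end{document}
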